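\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\sd}{\operatorname{sd}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{balltheorem}{Ball theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Matveev--Piergallini theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension $d\ge3$, two triangulations of a closed connected PL manifold which have the same number of vertices, and more than one simplex each, are related by Pachner moves none of which creates or deletes a vertex. The same is true for ideal triangulations of compact manifolds, and for Delta complexes and branched moves. This extends the Matveev--Piergallini theorem from dimension three to all higher dimensions. In dimension four, it follows that every solution of the Pachner relations of the types $(3,3)$ and $(2,4)$ determines an invariant of closed PL manifolds, whether or not it admits a relation of the type $(1,5)$ or a symmetry under changes of branching. Neither of the two remaining moves can be left out.
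\end{abstract}
\maketitle

\section{Introduction}
A \emph{state sum} attaches a tensor to each simplex of a triangulated manifold and contracts these tensors along common facets. By Pachner's theorem~\cite{Pachner,Lickorish}, the result is a piecewise linear (PL) invariant as soon as it is unchanged by finitely many local moves. The move which inserts a vertex into a simplex stands apart from the others. The Ponzano--Regge model~\cite{PR} diverges under it, and the Turaev--Viro model~\cite{TV} has to compensate for it by a division at each vertex.

In dimension three this move is unnecessary. Matveev~\cite{Matveev,MatveevBook} and Piergallini~\cite{Piergallini} proved that the move $(2,3)$ and its inverse connect the one-vertex triangulations of a closed manifold which have at least two tetrahedra. The same holds for any fixed number of vertices and for ideal triangulations; see~\cite{Amendola,RST}. Branched versions were obtained in~\cite{Costantino,Benedetti,MST}. These results are the reason why invariants of 3-manifolds can be built on the pentagon identity alone.

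In dimension four, the invariance of state sums such as those of~\cite{CY,Kashaev,DR,Hoehn} is established by checking the moves of all three types $(3,3)$, $(2,4)$ and $(1,5)$. In Kashaev's model~\cite{Kashaev} at a root of unity of order $N$, which is our starting point, the last move requires a weight $1/N$ at each vertex, and a separate symmetry of the tensors takes care of the branching. Sequences of Pachner moves are also the main tool for classifying small triangulations of 4-manifolds~\cite{BBS}. To our knowledge, it was not known in any dimension above three whether the vertex moves can be avoided. We prove that they can. The setting is as follows.

A \emph{gluing} of dimension $d$ is a finite set of $d$-simplices in which some facets are paired by affine isomorphisms. Two different facets of one simplex may be paired, and the unpaired facets are called \emph{free}. The faces of a gluing are the equivalence classes of faces of its simplices. The vertices of an individual simplex are called its \emph{corners}, so that several corners of a simplex may lie at one vertex. A \emph{triangulation} is a gluing in which no face is identified with itself by a non-trivial permutation. A triangulation without free facets is an \emph{ideal triangulation} of a compact PL manifold $M$ if deleting the open stars of its vertices from its second barycentric subdivision leaves a copy of $M$. The links of all faces of positive dimension are then PL spheres. In particular, a triangulation of a closed manifold with $n$ vertices is an ideal triangulation of that manifold with $n$ open balls removed.

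A \emph{fragment} of a gluing consists of some of its simplices and some of the pairings between them. It can be replaced by any gluing whose free facets are identified with its own. Let $X$ and $Y$ be disjoint non-empty sets, regarded as simplices, with $|X|+|Y|=d+2$. The \emph{Pachner move of the type} $(|Y|,|X|)$ is the replacement of fragments
\begin{equation}
X*\partial Y\longrightarrow\partial X*Y,
\end{equation}
where $*$ denotes the join. Only the types $(1,d+1)$ and $(d+1,1)$ change the set of vertices. We write $T\sim T'$ if the gluings $T$ and $T'$ are related by moves of the remaining types and an isomorphism. If there are free facets, their given identification is to be respected.

\begin{theorem}\label{thm:main}
Let $T_0$ and $T_1$ be ideal triangulations of a compact connected PL manifold of dimension $d\ge3$, each with at least two simplices. Then $T_0\sim T_1$. In particular, this holds for any two triangulations of a closed connected PL manifold with the same number of vertices and at least two simplices each.
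\end{theorem}

The condition on the number of simplices is necessary, since none of the allowed moves applies to a single simplex. It is automatic when $d$ is even.

A \emph{branching} of a gluing is a linear order on the corners of each simplex such that all pairings preserve the orders. A branched triangulation is also called a \emph{Delta complex}. A Pachner move is \emph{branched} if the orders on both of its sides are induced by one linear order on $X\cup Y$.

\begin{theorem}\label{thm:branched}
If $T_0$ and $T_1$ in Theorem~\ref{thm:main} carry arbitrary branchings, then they are related, as Delta complexes, by branched moves of the types $(k,d+2-k)$ with $2\le k\le d$.
\end{theorem}

For oriented manifolds, the sequences of moves in both theorems can be chosen to respect the orientations.

The idea of the proof is to allow additional vertices, but to merge each of them with a neighbouring vertex by folding a simplex shut. This is a higher-dimensional version of Matveev's arch construction~\cite{MatveevBook,RST}. In Section~\ref{sec:one} we move such a fold around the star of a vertex, by lifting Pachner moves from its link. In Section~\ref{sec:many} we treat many vertices at once, with the help of an argument of Lov\'asz~\cite{Lovasz} on spanning trees, and we prove Theorem~\ref{thm:main}. Section~\ref{sec:branch} deals with branchings, and Section~\ref{sec:four} with state sums in dimension four.

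\section{Removal of one vertex}\label{sec:one}
Throughout, $d\ge3$, and all balls and spheres are PL. A simplex of a triangulation is \emph{embedded} if its corners lie at distinct vertices, and a triangulation is \emph{loopless} if all its simplices are embedded. A \emph{neighbour} of a simplex is a different simplex paired with it along a facet.

Let $\sigma=\{v,w\}*A$ be a simplex of a gluing. Suppose that neither of the facets $v*A$ and $w*A$ is paired with a facet of $\sigma$, and that at most one of them is free. To \emph{fold} $\sigma$ along $vw$ means to pair $v*A$ with $w*A$ by the map fixing $A$, and to pair their former partners with each other by the same map. If one of the two facets was free, the former partner of the other becomes free and takes over its role. We shall use the following evident property.
\begin{itemize}
\item[(F)] A fragment not containing $\sigma$ can be replaced before or after folding $\sigma$, with the same result.
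\end{itemize}

Let $L$ be a triangulated $(d-1)$-sphere. The cone $x*L$ is the gluing with the simplices $x*\tau$, paired as in $L$. Its free facets are those opposite to $x$, and we call them the \emph{bases}. For an embedded simplex $\alpha$ of $L$ and a corner $p$ of $\alpha$, we denote by $C_L(\alpha,p)$ the cone $x*L$ with $x*\alpha$ folded along $xp$. Its free facets are still identified with the bases.

\begin{proposition}\label{prop:cone}
Let $\alpha$ and $\alpha'$ be embedded simplices of $L$ without a common vertex. Then, for any corners $p\in\alpha$ and $p'\in\alpha'$, one has
\begin{equation}
C_L(\alpha,p)\sim C_L(\alpha',p').
\end{equation}
\end{proposition}

The proof needs two local identities and some facts about subdivisions.

\subsection{Two local identities}
Let $\sigma=e*A$ be a $d$-simplex, where $e$ is an edge. The \emph{zigzag} $Z_e(\sigma)$ consists of three copies $\sigma_1,\sigma_2,\sigma_3$ of $\sigma$, paired by identity maps: $\sigma_1$ with $\sigma_2$ along the two facets not containing $e$, and $\sigma_2$ with $\sigma_3$ along the $d-1$ facets containing $e$. Exactly one copy of each facet of $\sigma$ remains free. The copy of $e$ in $\sigma_3$ lies only in $\sigma_2$ and $\sigma_3$, and in no free facet.

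\begin{lemma}\label{lem:zigzag}
If a simplex $\sigma$ of a gluing has a neighbour, then replacing $\sigma$ by $Z_e(\sigma)$ does not change the $\sim$-class of the gluing.
\end{lemma}
\begin{proof}
Let a neighbour $\sigma'$ be attached along the facet opposite to the corner $a$ of $\sigma$, and let $u$ be the remaining corner of $\sigma'$. Write $\{e,A\}=\{I,J\}$ with $a\in I$. Both $I$ and $J$ have at least two elements. Put $U=I\cup J\cup\{u\}$ and $[z]=U\setminus\{z\}$, so that $\sigma=[u]$ and $\sigma'=[a]$. A Pachner move replaces simplices $[z]$, $z\in Y$, which are paired as in $\partial U$, by the simplices $[z]$, $z\in U\setminus Y$.

One of the simplices $\sigma_1,\sigma_3$ has its free facets opposite to the corners in $I$, and is paired with $\sigma_2$ along the facets opposite to the corners in $J$. We call it $\sigma_I$, and we call the other one $\sigma_J$. Starting from $Z_e(\sigma)$ with $\sigma'$ attached, we make three moves.
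\begin{enumerate}
\item Replace $\sigma_I$ and $\sigma'$ by the simplices $[z]$, $z\in U\setminus\{u,a\}$.
\item Now $\sigma_2$ is paired with each $[j]$, $j\in J$. Replace these $|J|+1$ simplices by new copies $[i]'$, $i\in I$.
\item Now $\sigma_J$ is paired with each $[i]'$. Replace these $|I|+1$ simplices by new copies $[j]''$, $j\in J$.
\end{enumerate}
The types are $(2,d)$, $(|J|+1,|I|)$ and $(|I|+1,|J|)$, all of which are allowed. The facet $U\setminus\{i,j\}$ has passed from $[j]$ to $[i]'$ and then to $[j]''$, while the free facet $U\setminus\{u,j\}$ has passed from $\sigma_J$ to $[j]''$. Hence the remaining simplices $[i]$, $i\in I\setminus\{a\}$, and $[j]''$, $j\in J$, are paired as in $\partial U$. A fourth move, of the type $(d,2)$, turns them into $\sigma$ and $\sigma'$.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $\sigma$ be a simplex of a gluing which has a neighbour. Replace $\sigma$ by $x*\partial\sigma$, where $x$ is a new vertex, and fold one of the new simplices along an edge containing $x$. This operation does not change the $\sim$-class of the gluing.
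\end{lemma}
\begin{proof}
Write $\sigma=\{v,w\}*A$, where $\{x,v\}*A$ is folded along $xv$. The $d$ simplices containing $xv$ still form the fragment $\{x,v\}*\partial(w*A)$. A move of the type $(d,2)$ replaces them by $\sigma_1=\{v,w\}*A$ and $\sigma_2=\{x,w\}*A$. These are paired along $w*A$, and the fold pairs the facet $v*A$ of $\sigma_1$ with the facet $x*A$ of $\sigma_2$. The remaining simplex $\sigma_3=\{x,w\}*A$ of $x*\partial\sigma$ is paired with $\sigma_2$ along all facets containing $xw$, and its facet $x*A$ has taken over the role of the facet $v*A$ of $\sigma$. On reading $x$ as $v$, we recognize $Z_{vw}(\sigma)$, and Lemma~\ref{lem:zigzag} applies.
\end{proof}

\subsection{Subdivisions}
We use Newman's theorem that the closure of the complement of an $m$-ball in an $m$-sphere is a ball~\cite{RS}, and the following relative form of Pachner's theorem~\cite{Pachner,Casali}.

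\begin{balltheorem}
Two simplicial balls with the same boundary are related, relative to the boundary, by Pachner moves passing through simplicial balls.
\end{balltheorem}

Here moves of all types are allowed. Suppose that a simplicial ball is a fragment of a loopless triangulation in which its vertices remain distinct. Then the moves provided by the ball theorem keep the whole triangulation loopless.

Let $K$ be a triangulation without free facets in which the links of all faces of positive dimension are spheres. Let $C$ be a possibly empty union of embedded simplices with disjoint sets of vertices. We define $\sd_CK$ by making a stellar subdivision at each face of $K$ of positive dimension which is not contained in $C$, in the order of decreasing dimension. When the turn of a face $f$ comes, each simplex contains $f$ at most once. The simplices containing it form a fragment $f*\Lambda$, where $\Lambda$ is the barycentric subdivision of the link of $f$ in $K$, and the subdivision replaces this fragment by $z*\partial f*\Lambda$.

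A face of $\sd_CK$ is spanned by the barycentres of a chain of faces, together with, possibly, a vertex of $K$ or a face of $C$. This description has two consequences.
\begin{itemize}
\item[(S1)] All the spheres $\Lambda$, and $\sd_CK$ itself, are loopless.
\item[(S2)] If $K$ is loopless, then $\sd_CK$ is a simplicial complex, and each $f*\Lambda$ is a simplicial ball whose vertices are distinct in the ambient triangulation. By the ball theorem, $K$ is then related to $\sd_CK$ by moves through loopless triangulations which delete no vertex of $K$.
\end{itemize}
We write $\sd K$ when $C$ is empty. The next proof follows the treatment of stellar subdivisions in~\cite{Lickorish}.

\begin{lemma}\label{lem:stellar}
Let $f$ be a simplex of positive dimension and $\Lambda$ a loopless triangulated sphere, possibly empty. Then $f*\Lambda$ is related to $z*\partial f*\Lambda$ by Pachner moves through loopless triangulations.
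\end{lemma}
\begin{proof}
For simplicial $\Lambda$ this is the ball theorem. By (S2), it is enough to show that the statement for $\Lambda'$ implies the statement for $\Lambda$, when $\Lambda'$ is obtained from $\Lambda$ by a move $X*\partial Y\to\partial X*Y$ on distinct vertices.

Put $D=\partial f*X*Y$. The move $(f*X)*\partial Y\to\partial(f*X)*Y$ turns $f*\Lambda$ into $(f*\Lambda')\cup D$. The simplicial balls
\[
\partial f*(z*X)*\partial Y\qquad\text{and}\qquad\partial f*\partial(z*X)*Y
\]
have the same boundary, so the ball theorem turns $z*\partial f*\Lambda$ into $(z*\partial f*\Lambda')\cup D$. In both cases $D$ is attached along $\partial f*\partial X*Y$, and attaching it identifies no vertices. It remains to apply the statement for $\Lambda'$.
\end{proof}

\subsection{Lifting moves from the link}
\begin{proof}[Proof of Proposition~\ref{prop:cone}]
\emph{Step 1.} To a move $X*\partial Y\to\partial X*Y$ of any type, leading from a triangulated $(d-1)$-sphere $L$ to $L'$, we associate a replacement in $x*L$. If $|Y|\ge2$, it is the move
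\begin{equation}\label{eq:liftmove}
(x*X)*\partial Y\longrightarrow\partial(x*X)*Y=(x*\partial X*Y)\cup(X*Y),
\end{equation}
which has the allowed type $(|Y|,|X|+1)$. If $Y=\{y\}$, we apply the operation of Lemma~\ref{lem:cancel} to the simplex $x*X$, with the new vertex $y$, and we fold the simplex $y*X$. The other new simplices form $x*y*\partial X$. In both cases the result is $x*L'$ with one more simplex attached along some of the bases.

Let $\beta$ be an embedded simplex of $L$ which does not take part in the move, and let $q\in\beta$. The complement of $\beta$ in $L$ is a ball, so $C_L(\beta,q)$ is connected and each of its simplices has a neighbour. By (F) and Lemma~\ref{lem:cancel}, the same replacement can be made in $C_L(\beta,q)$, and it preserves the $\sim$-class. Iterating, we see that a sequence of moves from $L$ to $L'$ which leaves two embedded simplices $\beta$ and $\beta'$ untouched gives
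\begin{equation}\label{eq:lift}
C_L(\beta,q)\sim C_{L'}(\beta,q)\cup D,\qquad
C_L(\beta',q')\sim C_{L'}(\beta',q')\cup D.
\end{equation}
Here $D$ is the same collection of simplices in both formulae, attached to the bases in the same way. If the sequence is non-empty, then some base is paired with a simplex of $D$.

\emph{Step 2.} Suppose that $L$ is simplicial and is not the boundary of a simplex. Let $\beta$ and $\beta'$ be adjacent simplices of $L$, and let $\Delta$ be the $d$-simplex on their $d+1$ vertices. The complements of $\beta\cup\beta'$ in $L$ and in $\partial\Delta$ are simplicial balls with the same boundary. By the ball theorem, \eqref{eq:lift} holds with $L'=\partial\Delta$, and $\Delta$ has a neighbour in $\Delta\cup D$. Lemma~\ref{lem:cancel} now gives
\begin{equation}\label{eq:adjacent}
C_L(\beta,q)\sim\Delta\cup D\sim C_L(\beta',q')
\end{equation}
for all $q\in\beta$ and $q'\in\beta'$. Since $\alpha$ and $\alpha'$ are joined by a chain of adjacent simplices, the proposition holds for simplicial $L$.

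\emph{Step 3.} In general, put $C=\alpha\cup\alpha'$ and $L'=\sd_C\sd_CL$. By (S1), (S2) and Lemma~\ref{lem:stellar}, the sphere $L'$ is simplicial, and it is obtained from $L$ by moves which leave $\alpha$ and $\alpha'$ untouched. It is not the boundary of a simplex, as $\alpha$ and $\alpha'$ are disjoint. Thus the claim follows from \eqref{eq:lift} and Step~2.
\end{proof}

\begin{remark}\label{rem:delete}
Without the fold, the replacements which lead from $C_L(\alpha,p)$ to a gluing $\Delta\cup D$ turn $x*L$ into $(x*\partial\Delta)\cup D$. Hence $C_L(\alpha,p)$ is obtained from $x*L$ by vertex-preserving moves and exactly one move of the type $(d+1,1)$.
\end{remark}

\section{Removal of many vertices}\label{sec:many}
To keep different folds apart, we hide them inside iterated zigzags. An \emph{expansion} of a simplex $\sigma$ is a gluing obtained from $\sigma$ by repeatedly replacing a simplex by a zigzag, together with a distinguished simplex $\sigma_{xp}$ for each ordered pair $(x,p)$ of distinct corners of $\sigma$. We require that no edge of a distinguished simplex lies in a free facet or in another distinguished simplex. All simplices of an expansion are copies of $\sigma$, and its pairings preserve the names of the corners.

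Expansions exist. Apply a zigzag along an edge of $\sigma$, then a zigzag along a second edge to the resulting simplex $\sigma_3$, and continue through all the edges. This yields a simplex none of whose edges lies in a free facet, and we distinguish it. Then repeat the procedure on an undistinguished simplex, as many times as needed.

A \emph{mark} in a triangulation $S$ is a triple $(\sigma,x,p)$ consisting of a simplex and two distinct corners of it. Given a set $\Phi$ of marks, we define the gluing $S[\Phi]$ by replacing every simplex by an expansion, and then folding $\sigma_{xp}$ along $xp$ for each $(\sigma,x,p)\in\Phi$. Each fold takes place inside one expansion, and the folded simplices are not neighbours, so the order of folding does not matter. If $S$ is connected and has at least two simplices, then by Lemma~\ref{lem:zigzag} the expansion of a simplex without marks can be undone without changing the $\sim$-class. In particular, $S[\emptyset]\sim S$.

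We call a pair $(S,R)$ \emph{admissible} if $S$ is a connected loopless triangulation with at least two simplices, $R$ is a non-empty set of vertices, called \emph{roots}, and every other vertex lies in no free facet and has a sphere as its link. A \emph{forest} is a set consisting of one mark $(\sigma,x,p)$ for each vertex $x\notin R$, such that passing repeatedly from $x$ to its \emph{parent} $p$ always leads to a root.

\begin{proposition}\label{prop:forest}
Let $(S,R)$ be an admissible pair.
\begin{enumerate}
\item[(i)] The $\sim$-class of $S[\Phi]$ is independent of the forest $\Phi$ and of the expansions. We denote it by $[S,R]$.
\item[(ii)] If an admissible pair $(S',R)$ is obtained from $(S,R)$ by a Pachner move of any type which neither creates nor deletes a root, then $[S,R]=[S',R]$.
\end{enumerate}
\end{proposition}

\subsection{Changing the forest}
\begin{lemma}\label{lem:sphere}
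Folding an embedded simplex $\alpha$ of a triangulated sphere of dimension $m\ge2$ gives a triangulated sphere. The vertices outside $\alpha$ are not affected.
\end{lemma}
\begin{proof}
Let $\alpha=e*A$ be folded along $e=\{v,w\}$. The only faces affected are those contained in $v*A$ or $w*A$. Label the corners of these faces by the vertices of $\alpha$, reading $w$ as $v$. The labels on each such face are distinct and are preserved by all pairings, so the result is a triangulation.

The complement of $\alpha$ is a ball, and hence is PL homeomorphic to a second copy of $\alpha$ by a map which is the identity on the boundary. Therefore the folded gluing is PL homeomorphic to the double of the folded simplex $(e/\partial e)*A$. This double is $(e/\partial e)*(A\cup_{\partial A}A)$, the join of a circle and an $(m-2)$-sphere.
\end{proof}

\begin{lemma}\label{lem:leaf}
Let two forests $\Phi$ and $\Phi'$ differ only in the mark of a vertex $x$ which is not a parent. Then $S[\Phi]\sim S[\Phi']$, provided that the same expansions are used.
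\end{lemma}
\begin{proof}
The triangulation $S[\emptyset]$ is loopless and is obtained from $S$ by Pachner moves. So its simplices containing $x$ form a cone over a triangulated sphere. The distinguished simplices containing $x$ correspond to embedded, pairwise disjoint simplices of this sphere, because all their edges are distinct.

Now perform the folds common to $\Phi$ and $\Phi'$. None of them is along an edge containing $x$. Thus each of them either leaves the cone unchanged as a fragment, or folds one of these disjoint simplices of the sphere. By Lemma~\ref{lem:sphere}, we obtain a cone $x*L$ over a triangulated sphere, in which the two marks of $x$ still correspond to disjoint embedded simplices. Proposition~\ref{prop:cone} applies to this fragment.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $B=X*\partial Y$, with $|X|\ge2$, be a fragment of $S$ whose vertices are distinct in $S$. Then there is a forest with no marks in the simplices of $B$.
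\end{lemma}
\begin{proof}
It is enough to join every vertex to a root by edges lying in simplices outside $B$. Take any edge path to a root. All vertices of $B$ lie in $\partial B$, so we may replace interior edges of $B$ by paths in $\partial B$. Stop the resulting path at its first root. Each of its edges then has an end outside $R$, and so lies in no free facet of $S$. If such an edge belongs to $B$, then it lies in a boundary facet of $B$. This facet is paired with a facet of a simplex outside $B$, since the vertices of $B$ are distinct.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forest}\textup{(i)}]
First fix the expansions. Following Lov\'asz~\cite{Lovasz}, we show that any two forests $\Phi$ and $\Phi'$ are connected by the changes of Lemma~\ref{lem:leaf}.

Define a \emph{partial forest} in the same way as a forest, but with marks for only some of the vertices outside $R$; each parent must be a root or have a mark itself. As $S$ is connected, every partial forest extends to a forest. Let $\Phi_0$ be the largest partial forest contained in both $\Phi$ and $\Phi'$. We argue by downward induction on its size. If $\Phi\ne\Phi'$, choose $m\in\Phi\setminus\Phi_0$ and $m'\in\Phi'\setminus\Phi_0$ such that $\Phi_0\cup\{m\}$ and $\Phi_0\cup\{m'\}$ are partial forests. Let $m$ and $m'$ be the marks of the vertices $x$ and $x'$.

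If $x\ne x'$, extend $\Phi_0\cup\{m,m'\}$ to a forest. By induction, it is connected to both $\Phi$ and $\Phi'$.

Suppose that $x=x'$. Since the link of $x$ is connected and $S$ is loopless, the 1-skeleton remains connected after deleting $x$. Hence $\Phi_0$ extends to a partial forest $\Psi$ in which only the mark of $x$ is missing. The forests $\Psi\cup\{m\}$ and $\Psi\cup\{m'\}$ differ as in Lemma~\ref{lem:leaf}. By induction, they are connected to $\Phi$ and $\Phi'$ respectively.

Finally, to change the expansion of a simplex $\sigma$, use Lemma~\ref{lem:avoid} with $B=\sigma$ to pass to a forest without marks in $\sigma$. Then undo the old expansion and perform the new one.
\end{proof}

\subsection{Changing the triangulation}
\begin{proof}[Proof of Proposition~\ref{prop:forest}\textup{(ii)}]
Let the move be $X*\partial Y\to\partial X*Y$. Exchanging $S$ and $S'$ if necessary, we may assume that $|X|\ge2$. Any two elements of $X\cup Y$ span an edge of $S$ or of $S'$, so they are distinct vertices. By Lemma~\ref{lem:avoid}, there is a forest $\Phi$ in $S$ without marks in $X*\partial Y$.

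If $|Y|\ge2$, then $\Phi$ is also a forest in $S'$. We pass from $S[\Phi]$ to $S'[\Phi]$ by undoing the expansions in $X*\partial Y$, making the move, and expanding the new simplices.

If $|Y|=1$, the move replaces a simplex $\sigma$ by $x*\partial\sigma$. Choose two facets $\tau$ and $\tau'$ of $\sigma$, and complete $\Phi$ to a forest $\Phi'$ in $S'$ by a mark $(x*\tau,x,p)$. In $S'[\Phi']$, undo the expansions of the new simplices other than $x*\tau$. In place of $\sigma$ we now have a fragment $C_L(\alpha,p)$, where $\alpha$ comes from a distinguished simplex in the expansion of $x*\tau$. The simplex $\tau'$ of $L$ is embedded and disjoint from $\alpha$. By Proposition~\ref{prop:cone}, we can transfer the fold to $x*\tau'$, and after that we can undo the expansion of $x*\tau$. What remains is $x*\partial\sigma$ with one simplex folded. Lemma~\ref{lem:cancel} turns it into $\sigma$, so that $S'[\Phi']\sim S[\Phi]$.
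\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
An ideal triangulation usually has loops, so one more step is needed before Proposition~\ref{prop:forest} can be applied.

\begin{lemma}\label{lem:start}
Let $T$ be a connected ideal triangulation with at least two simplices, and let $R$ be its set of vertices. Then $T$ has a subdivision $S$, in which every simplex has at most one corner in $R$, such that $(S,R)$ is admissible and $T$ belongs to the class $[S,R]$.
\end{lemma}
\begin{proof}
We treat the faces of $T$ of positive dimension in the order of decreasing dimension. At each stage we have an iterated stellar subdivision $S$ of $T$ and a forest $\Phi$ for its new vertices, with the following properties.
\begin{itemize}
\item[(a)] In each simplex, the corners in $R$, if there are any, span a face of $T$ which has not been treated. The other corners lie at distinct new vertices.
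\item[(b)] Each simplex carrying a mark has at most one corner in $R$.
\item[(c)] $T\sim S[\Phi]$.
\end{itemize}
We start with $S=T$ and $\Phi=\emptyset$.

Let $f$ be the next face. By (a), the simplices containing $f$ form a fragment $f*\Lambda$, where $\Lambda$ is a loopless sphere. By (b), they carry no marks. After undoing their expansions, we may regard $f*\Lambda$ as a fragment of $S[\Phi]$.

Subdivide $f*\Lambda$ to $z*\partial f*\Lambda$, and choose one simplex $\{z,u_1,\dots,u_d\}$ of the result. For $i=1,\dots,d-1$ in turn, insert a new vertex $y_i$ into the simplex $\{z,y_1,\dots,y_{i-1},u_i,\dots,u_d\}$. We obtain a ball $B$ all of whose interior vertices lie in the simplex
\[
\rho=\{z,y_1,\dots,y_{d-1},u_d\}.
\]
Let $\Psi$ consist of the marks $(\rho,z,u_d)$ and $(\rho,y_i,u_d)$, $1\le i<d$.

Consider $f*\Lambda$ and $B$ as triangulations in their own right, with their boundary vertices as roots. By Lemma~\ref{lem:stellar}, they are related by moves through loopless triangulations. If $\Lambda$ is non-empty, each of these has at least two simplices, because $\partial f*\Lambda$ is not the boundary of a simplex. If $\Lambda$ is empty, we ensure the same by adding to the fragment one neighbour in the ambient gluing, attached along one facet. Proposition~\ref{prop:forest} now shows that $f*\Lambda$ can be replaced by $B[\Psi]$ without changing the $\sim$-class.

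Thus (a)--(c) hold for the subdivision with $B$ in place of $f*\Lambda$, and the forest $\Phi\cup\Psi$. When all faces have been treated, (a) says that $S$ is loopless and that no simplex has two corners in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(S_i,R_i)$ be obtained from $T_i$ by Lemma~\ref{lem:start}, and put $K_i=\sd S_i$. By (S2) and Proposition~\ref{prop:forest}, $K_i$ is a simplicial complex and
\begin{equation}\label{eq:classes}
T_i\in[S_i,R_i]=[K_i,R_i]=[\sd K_i,R_i].
\end{equation}
A PL homeomorphism between the truncated manifolds extends over the cones at the roots. Hence $K_0$ and $K_1$ have simplicial subdivisions $K_0^*$ and $K_1^*$ which are isomorphic by a map taking $R_0$ to $R_1$. It remains to prove that $[K^*,R]=[\sd K,R]$, where we have dropped the index $i$.

For $0\le r\le d$, let $K^{(r)}$ be the subdivision of $K$ which agrees with $K^*$ on the $r$-skeleton of $K$, and in which each face of higher dimension is a cone over its subdivided boundary. Then $K^{(d)}=K^*$ and $K^{(0)}=\sd K$. For $r\ge1$, one passes from $K^{(r)}$ to $K^{(r-1)}$ by making, for each $r$-face $f$ of $K$, the replacement
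\[
f^**\Lambda\longrightarrow z*\partial f^**\Lambda.
\]
Here $f^*$ is the subdivision of $f$ in $K^*$, and $\Lambda$ is the barycentric subdivision of the link of $f$. The two sides are simplicial balls with the same boundary, their vertices are distinct in the ambient complex, and no root is interior to them. By the ball theorem and Proposition~\ref{prop:forest}(ii), the replacement preserves the class. Together with \eqref{eq:classes}, this gives $T_0\sim T_1$.

Moves, zigzags and folds all take oriented gluings to oriented gluings. So the sequence respects the orientations whenever the chosen homeomorphism does.
\end{proof}

\section{Branched moves}\label{sec:branch}
We prove Theorem~\ref{thm:branched} by supplying all the preceding constructions with orders. In this section $\sim$ refers to branched moves, and a simplex may be folded along $vw$ only if $v$ and $w$ are consecutive in its order. Both new pairings are then order-preserving.

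A zigzag $Z_{vw}(\sigma)$ is branched by ordering all three copies like $\sigma$. If $v$ and $w$ are consecutive in $\sigma$, there is also the \emph{reversed} zigzag, in which $v$ and $w$ are exchanged in the orders of $\sigma_2$ and $\sigma_3$.

\begin{lemma}\label{lem:branched}
Lemma~\ref{lem:zigzag} holds for both kinds of branched zigzags. Lemma~\ref{lem:cancel} holds for any position of $x$ in the order and any permitted fold.
\end{lemma}
\begin{proof}
We use the notation from the proof of Lemma~\ref{lem:zigzag}. The orders of $\sigma$ and $\sigma'$ agree on the common facet, so they extend to an order on $U$. For the ordinary zigzag, this order makes all four moves branched.

For the reversed zigzag, suppose first that the order on $U$ can be chosen with $v$ and $w$ consecutive. Exchanging them does not alter the orders on $[v]$ and $[w]$. We use the exchanged order for the moves (1) and (2) if $I=e$, and for the moves (2) and (3) if $I=A$. The original order serves for the other two moves. Such an order on $U$ exists in two situations: when $\sigma'$ is attached along a facet not containing $e$, and when $\sigma'$ is an identically ordered copy of $\sigma$ attached by the identity.

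In general, first make the ordinary zigzag $\sigma_1,\sigma_2,\sigma_3$. The first situation holds for $\sigma_1$, so we can replace it by a reversed zigzag $\rho_1,\rho_2,\rho_3$. Now $\rho_3,\sigma_2,\sigma_3$ form the reversed zigzag of a simplex ordered like $\rho_3$. The second situation holds for this simplex, with the neighbour $\rho_2$, so this zigzag can be undone. We are left with $\rho_1,\rho_2,\rho_3$, as required.

In the proof of Lemma~\ref{lem:cancel}, the corners $x$ and $v$ are consecutive in $\{x,v\}*A$. The move $(d,2)$ is branched. It produces the reversed zigzag if $w$ lies between $x$ and $v$, and the ordinary one otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branched}]
Suppose that the branching of a loopless gluing is induced by a linear order on its vertices. Then any sequence of moves through loopless gluings becomes branched if each new vertex is declared to be the last one. We follow this convention throughout. We must check that the required linear orders exist and that all folds are permitted.

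\emph{Proposition~\ref{prop:cone}.} Let $x*L$ be branched, and let the two given folds be permitted. Consider a stellar subdivision at a face $f$ in either of the two rounds of Step~3. In every simplex of the fragment $x*f*\Lambda$, the corners of $x*f$ come first, in one and the same order. They are followed by barycentres of faces of decreasing dimension. So the branching of this fragment is induced by a linear order on its vertices.

Consequently, the moves given by Lemma~\ref{lem:stellar} lift to branched replacements. This is clear for \eqref{eq:liftmove}. When $Y=\{y\}$, we fold $y*X$ along the edge from $y$ to the last corner of $X$, and use Lemma~\ref{lem:branched}.

In the resulting simplicial cone $x*L'$, the barycentres of the second round come last. The only edges between the other vertices are the edges of $\alpha$, the edges of $\alpha'$, and edges containing $x$. Thus the branching of $x*L'$ is also induced by a linear order, and the replacements in Step~2 are branched. Along the chain of adjacent simplices $\beta$ in Step~2, we choose each corner $q$ next to $x$ in the order of $x*\beta$.

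\emph{Proposition~\ref{prop:forest}.} A reversed zigzag changes the order of the copy $\sigma_3$ by any chosen transposition of consecutive corners. Hence we can require of an expansion that $x$ and $p$ be consecutive in $\sigma_{xp}$. All folds in $S[\Phi]$ are then permitted. The proof of (i) is unchanged. So is the proof of (ii) for a branched move, if the fold in $x*\tau'$ is made towards a corner next to $x$.

\emph{Lemma~\ref{lem:start}.} The branching of each fragment $f*\Lambda$ is induced by a linear order, in which $f$ comes first and the vertices of $\Lambda$ follow in the order of their creation. When $\Lambda$ is empty, this order extends to the added neighbour. At the end no simplex has two corners in $R$. So the branching of $S$ is induced by a linear order in which the roots come first, ordered among themselves in any way we like.

\emph{Conclusion.} Order $R_0$ and $R_1$ compatibly with the isomorphism $K_0^*\cong K_1^*$. The proof of Theorem~\ref{thm:main} now represents $T_0$ and $T_1$ by the same simplicial pair $(K^*,R)$, with two linear orders which differ only on the vertices outside $R$.

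Let $z$ be such a vertex and $L$ its link. Choose a vertex $p$ of $L$, and let $L^-$ be the ball formed by the simplices of $L$ not containing $p$. The simplicial ball $p*L^-$ has the boundary $L$ and no interior vertices. By the ball theorem, we can pass from $z*L$ to $p*L^-$ and back again. This deletes $z$ and creates it anew as the last vertex, and it preserves the class by Proposition~\ref{prop:forest}(ii). Doing so for the vertices outside $R$ one after another, we transform the first order into the second.
\end{proof}

\section{The four-dimensional case}\label{sec:four}
We consider state sums of the form used in~\cite{Kashaev}, but without weights at the vertices. Let $V$ be a free module of finite rank over a commutative ring, and let
\[
Q\in V\otimes V^*\otimes V\otimes V^*\otimes V,\qquad
\bar Q\in V^*\otimes V\otimes V^*\otimes V\otimes V^*,
\]
where the tensor factors correspond to the five facets of an ordered 4-simplex. For an oriented branched gluing $T$ of dimension four, assign $Q$ to each simplex whose order agrees with the orientation, and $\bar Q$ to each of the others. Let $Z(T)$ be the contraction of these tensors along all pairings. The \emph{Pachner relations of the type} $(k,l)$ say that $Z$ takes equal values on the two sides of every oriented branched move of that type.

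\begin{corollary}\label{cor:statesum}
Suppose that $Q$ and $\bar Q$ satisfy the Pachner relations of the types $(3,3)$ and $(2,4)$. Every closed connected oriented PL 4-manifold $M$ has a Delta triangulation $T$ with any prescribed number $n\ge1$ of vertices, and the value
\begin{equation}
Z_n(M)=Z(T)
\end{equation}
depends only on $n$ and on the oriented PL manifold $M$.
\end{corollary}
\begin{proof}
The independence of $T$ is Theorem~\ref{thm:branched}. For the existence, take a simplicial triangulation $S$ of $M$ with ordered vertices, one root and a forest $\Phi$. Perform the folds in $S[\emptyset]$ one at a time, treating parents before their children. As in the proof of Lemma~\ref{lem:leaf}, each fold takes place in a cone over a sphere. By Remark~\ref{rem:delete}, it preserves the manifold and removes one vertex. Thus $S[\Phi]$ is a Delta triangulation of $M$ with one vertex, and moves of the type $(1,5)$ give all larger $n$.
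\end{proof}

\begin{remark}
The hypothesis is strictly weaker than the usual one. Let $G$ be a finite group, let $V$ have as its basis the flat $G$-connections on a tetrahedron, and let $Q$ and $\bar Q$ be the sums over the flat connections on a 4-simplex. The relations $(3,3)$ and $(2,4)$ hold, and
\[
Z_n(M)=|G|^{n-1}\,|\operatorname{Hom}(\pi_1M,G)|.
\]
Over a field whose characteristic divides $|G|$, one has $Z_1(S^4)=1$ and $Z_n=0$ for $n\ge2$. So no non-zero vertex weight can restore the relation $(1,5)$. The invariant in this example is classical, and we do not claim that Corollary~\ref{cor:statesum} yields invariants sensitive to exotic smooth structures.
\end{remark}

The list of moves cannot be shortened further.

\begin{proposition}
There are two triangulations of $S^4$ with ten vertices which are related neither by moves of the type $(3,3)$ alone, nor by moves of the types $(2,4)$ and $(4,2)$ alone.
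\end{proposition}
\begin{proof}
Let $T_0$ be the boundary of the five-dimensional cross-polytope. It has 40 edges, and each of them lies in six triangles. Let $T_1$ be obtained from the boundary of a 5-simplex by four moves of the type $(1,5)$. It has 35 edges. A move of the type $(3,3)$ preserves the number of edges, which proves the first assertion.

A move of the type $(2,4)$ deletes no edge and no triangle. A move of the type $(4,2)$ deletes one edge, which lies in exactly four triangles, and it deletes no triangles other than these four. Therefore, in a sequence of such moves starting at $T_0$, all triangles of $T_0$ survive for as long as all its edges do. No edge of $T_0$ can then be the first to be deleted, and the number of edges never drops below 40.
\end{proof}

\end{document}
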